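\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sO{{\mathcal O}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{Fixed Points and Ampleness for\\ Branched Coverings of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $f:X\to Y$ be a finite morphism of smooth connected complex
projective curves, and consider the vector bundle
$\sE:=[(f_*\sO_X)/\sO_Y]^*$. Peternell and Sommese
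\cite[Theorem 2.1]{PS00} proved that $\sE$ is ample exactly when no
nontrivial unramified covering of $Y$ lies between $X$ and $Y$. The
cases of a rational and of an elliptic base go back to Lazarsfeld
\cite{La80} and Debarre \cite{De96}. In this article we deduce the
theorem directly from the definition of ampleness, using only Galois
theory and Serre duality on a curve.

The earlier proofs for arbitrary $f$ known to us, in \cite{PS00} and
\cite{BKP24}, follow a common plan. They single out the largest degree
zero subbundle of $f_*\sO_X$, show by the theory of nef or of semistable
bundles that it is a subalgebra, and check that its spectrum is
unramified over $Y$. Both then rest on Hartshorne's theorem \cite{Ha71}
that a bundle on a complex curve is ample if all its nonzero quotient
bundles have positive degree.

We replace all of these steps by one explicit map. Let $g:Z\to Y$ be the
Galois closure of $f$. If a covering transformation $\gamma$ of $Z$ fixes
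a point $p$, then $s\circ\gamma-s$ vanishes at $p$ for every function $s$
regular there. So $s\mapsto s\circ\gamma-s$ maps $\sE^*$ to the direct
image of the negative line bundle $\sO_Z(-p)$. A function on $X$ killed by
all these maps comes from an unramified covering lying between $X$ and
$Y$. If the only such covering is $Y$ itself, we have embedded $\sE^*$ in
a negative bundle, and $\sE$ is ample.

Taking differences between sheets that meet is an idea of Biswas and
Parameswaran \cite{BP22}, who use it for Galois coverings. Our
contribution is the form just described. It needs no information on the
components of $X\times_YX$, and it applies to coverings that are not
Galois. The general case does not follow by applying the Galois case to
$Z$; see Remark (\ref{nonGalois}).

In \S\ref{generalSection} we describe the earlier work in more detail and
prove two standard lemmas. In \S\ref{curveSection} we prove the result,
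Theorem (\ref{curveTheorem}). The argument is the same for separable
coverings in any characteristic, so it also reproves the extension due to
Biswas, Kumar and Parameswaran \cite{BKP24}.

\tableofcontents

\section{General results on bundles and Galois coverings}
\label{generalSection}

We work over an algebraically closed field $k$, for instance $\comp$. All
curves are smooth, connected and projective. The works closest to ours
are the following. None of their results is assumed below.
\begin{enumerate}
\item In the arXiv version of \cite{PS00}, the nefness of $\sE$ is taken
from Viehweg \cite{Vi82}. The subalgebra is obtained from the maximal
ample subbundle of $\sE$, using \cite{Ha71} and the nefness of tensor
products of nef bundles.
\item For separable $f$, the absence of unramified intermediate coverings
means that $\sO_Y$ is the first step of the Harder--Narasimhan filtration
of $f_*\sO_X$; see \cite[Lemma 3.2]{PaSu08} and
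\cite[Proposition 2.6]{BP22}. From this, \cite{BKP24} obtains ampleness,
by \cite{Ha71} in characteristic zero, and by a study of tensor powers
and Frobenius pullbacks in positive characteristic.
\item For Galois $f$ without unramified intermediate coverings,
\cite[Proposition 1.2]{BP22} embeds $f^*\sE^*$ in a sum of negative line
bundles. The proof deduces from item 2 that $X\times_YX$ is connected,
orders the components so that each meets an earlier one, and takes the
corresponding differences. The connectedness of $X\times_YX$ also enters
the ampleness theorem of \cite{AKP07} for Galois coverings of manifolds.
\item Lemma (\ref{galois})(2) is an elementary instance of the principle
that finite direct images preserve negativity; for the general statement
see \cite[Theorem 1.1]{BLNN24}.
\end{enumerate}

\begin{setup}\label{setup}
Let $f:X\to Y$ be a finite separable morphism of curves. (Separability is
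automatic over $\comp$.) The section $1$ of the vector bundle $f_*\sO_X$
vanishes nowhere, so there is a vector bundle $\sE$ on $Y$ with
$$\sE^*=(f_*\sO_X)/\sO_Y.$$
We say that $f$ factors through a nontrivial unramified covering if
$f=b\circ a$, where $b:W\to Y$ is an unramified morphism of curves of
degree at least $2$.
\end{setup}

We use Hartshorne's original definition of ampleness \cite{Ha66}.

\begin{definition}
{\rm A vector bundle $V$ on $Y$ is {\it ample} if, for every coherent
sheaf $\sF$, the sheaf $S^mV\otimes\sF$ is spanned for all $m\gg0$.}
\end{definition}

\begin{lemma}\label{criterion}
Let $g:Z\to Y$ be a finite morphism of curves, and let $V$ be a vector
bundle on $Y$.
\begin{enumerate}
\item If $g^*V^*$ is a subsheaf of a finite direct sum of line bundles of
negative degree, then $V$ is ample.
\item If $g^*V^*$ has a nonzero section, then $V$ is not ample.
\end{enumerate}
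\end{lemma}

\proof (1) Every coherent sheaf is a quotient of a finite sum of line
bundles, so we may take $\sF$ to be a line bundle. For $y\in Y$ put
$M:=\omega_Y\otimes\sF^*(y)$. Serre duality and the inclusion
$(S^mV)^*\subset(V^*)^{\otimes m}$ give
$$H^1(S^mV\otimes\sF(-y))^*=H^0((S^mV)^*\otimes M)\subset
H^0(Z,(g^*V^*)^{\otimes m}\otimes g^*M).$$
The last bundle is a subsheaf of a sum of line bundles of degree at most
$\deg g^*M-m$, so these groups vanish for $m>\deg g^*M$. This bound does
not depend on $y$. Hence $S^mV\otimes\sF$ is spanned for all such $m$.

(2) Fix $y\in Y$. A nonzero map $g^*V\to\sO_Z$ induces a nonzero map
$g^*(S^mV\otimes\sO_Y(-y))\to g^*\sO_Y(-y)$ for every $m$. The target has
no nonzero sections, so $S^mV\otimes\sO_Y(-y)$ is never spanned. \qed

\begin{lemma}\label{galois}
Let $g:Z\to Y$ be a Galois covering of curves with group $G$.
\begin{enumerate}
\item If a subgroup $N\subset G$ contains every element that has a fixed
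point on $Z$, then $Z/N\to Y$ is unramified.
\item For a line bundle $L$ on $Z$, there is an injection
$g^*g_*L\hookrightarrow\bigoplus_{\sigma\in G}\sigma^*L$.
\end{enumerate}
\end{lemma}

\proof (1) The ramification indices of $Z\to Y$ and $Z\to Z/N$ at a point
$z$ are the orders of the stabilizers of $z$ in $G$ and in $N$. These
stabilizers coincide, and ramification indices multiply in towers.

(2) As $g\circ\sigma=g$, pulling back the evaluation map $g^*g_*L\to L$
by $\sigma$ gives a map $g^*g_*L\to\sigma^*L$. For general $z\in Z$, the
fiber of $g$ through $z$ consists of the $|G|$ distinct reduced points
$\sigma z$, so these maps identify the fiber of $g^*g_*L$ at $z$ with
$\bigoplus_\sigma L|_{\sigma z}$. Their common kernel is therefore a
torsion subsheaf of a vector bundle, and hence zero. \qed

\section{Coverings of curves}\label{curveSection}

For $k=\comp$ the following is \cite[Theorem 2.1]{PS00}.

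\begin{theorem}\label{curveTheorem}
In the situation of (\ref{setup}), the following are equivalent:
\begin{enumerate}
\item $f$ factors through no nontrivial unramified covering of $Y$;
\item $\sE$ is ample.
\end{enumerate}
\end{theorem}

\proof Assume (1). Let $g:Z\to Y$ be the Galois closure of $f$, with
group $G$, and write $X=Z/H$. Let $\Sigma\subset G$ be the set of elements
that have a fixed point on $Z$, and let $N$ be the subgroup generated by
$H$ and $\Sigma$. Then $f$ factors through $Z/N\to Y$, which is
unramified by Lemma (\ref{galois})(1). Hence $N=G$.

Choose a fixed point $p_\gamma$ for each $\gamma\in\Sigma$. Regard local
sections $s$ of $f_*\sO_X$ as $H$-invariant local sections of $g_*\sO_Z$.
Since $s\circ\gamma-s$ vanishes at $p_\gamma$, we have an $\sO_Y$-linear
map
$$\delta:f_*\sO_X\longrightarrow
\bigoplus_{\gamma\in\Sigma}g_*\sO_Z(-p_\gamma),\qquad
s\longmapsto(s\circ\gamma-s)_{\gamma\in\Sigma}.$$
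Its kernel consists of the functions invariant under both $H$ and
$\Sigma$, that is, under $G$. So $\ker\delta=\sO_Y$, and $\delta$ induces
an injection on $\sE^*$. Pulling back by the flat map $g$ and applying
Lemma (\ref{galois})(2), we get
$$g^*\sE^*\hookrightarrow
\bigoplus_{\gamma\in\Sigma}\ \bigoplus_{\sigma\in G}
\sigma^*\sO_Z(-p_\gamma).$$
Every summand has degree $-1$, so $\sE$ is ample by Lemma
(\ref{criterion})(1).

For the converse we use the familiar argument with the diagonal (compare
\cite[Lemma 6.6]{AKP07} and \cite[Lemma 3.1]{BP22}). Suppose that $f$
factors through an unramified $b:W\to Y$ of degree at least $2$. The
diagonal is then a proper, open and closed subset of $W\times_YW$. Its
characteristic function is a nonconstant element of
$H^0(\sO_{W\times_YW})=H^0(W,b^*b_*\sO_W)$. It therefore has nonzero image
in $b^*[(b_*\sO_W)/\sO_Y]$, which is a subsheaf of $b^*\sE^*$. By Lemma
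(\ref{criterion})(2), $\sE$ is not ample. \qed

\begin{remark}\label{nonGalois}
The set $\Sigma$ alone need not generate $G$. Let $Y$ be a complex
elliptic curve and $y\in Y$. Send the two standard free generators of
$\pi_1(Y\setminus\{y\})$ to the transpositions $(12)$ and $(13)$. Their
commutator is a $3$-cycle, so we obtain a triple covering $f$ with
$G=S_3$, totally ramified over $y$ and unramified elsewhere. It satisfies
condition (1). But $\Sigma=A_3$, so the Galois closure factors through
the unramified double covering $Z/A_3\to Y$. Thus the bundle of $f$ is
ample, while the bundle of its Galois closure is not.
\end{remark}

\begin{remark}
The proof is effective. Under condition (1) it shows that, for a line
bundle $\sF$ and $m\ge1$, the bundle $S^m\sE\otimes\sF$ is spanned as soon
as
$$m>|G|\,\bigl(2h^1(\sO_Y)-1-\deg\sF\bigr).$$
Here $|G|\le(\deg f)!$. For $Y=\pn1$ and $\sF=\sO_{\pn1}(-1)$ we may take
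$m=1$. So $\sE(-1)$ is spanned, which is the theorem of \cite{La80} in
dimension one.
\end{remark}

\end{document}
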